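# Polar sets of operator-stable and operator-self-similar random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which sets are hit by a harmonizable $(E,D)$-operator-self-similar random field with operator-stable marginals and no Gaussian part. If the tails are lighter than an explicit threshold, the probability of hitting a compact set is comparable to its Riesz capacity of order $\operatorname{trace}D-\operatorname{trace}E$. In particular, points are polar in the critical dimension. The threshold is sharp in all the classical cases: from the threshold on, the field hits compact sets of capacity zero, and even of Hausdorff measure zero.

## 1. Introduction

Self-similar random fields with heavy tails are standard models for rough and anisotropic data. Once such a field has been constructed, a basic question about its geometry is which sets it visits.

Following Li and Xiao [11], a field $\{X(t):t\in\mathbb R^d\}$ with values in $\mathbb R^m$ is *$(E,D)$-operator-self-similar* if $\{X(r^Et)\}$ and $\{r^DX(t)\}$ have the same finite-dimensional distributions for all $r>0$. Scalar stable examples were given in [3] and vector-valued ones in [11]. Kremer and Scheffler [10] allowed the tail index to depend on the direction. Their harmonizable field is
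$$X(t)=\operatorname{Re}\int_{\mathbb R^d}\big(e^{i\langle t,s\rangle}-1\big)\,\phi(s)^{-D}\phi(s)^{-qB}\,\widetilde M(ds),\qquad q=\operatorname{trace}E,\tag{1.1}$$
where $\widetilde M$ is a $\mathbb C^m$-valued operator-stable random measure with exponent $B$. The choice $E=I_d$, $D=HI_m$, $B=\alpha^{-1}I_m$, $\phi=\|\cdot\|$ gives the harmonizable fractional $\alpha$-stable field.

A set $A$ is *polar* if almost surely $X(t)\notin A$ for all $t\ne0$. By a theorem going back to Kakutani [8], the polar sets of Brownian motion are those of capacity zero. There are similar criteria for Lévy processes [6] and the Brownian sheet [9]. For anisotropic Gaussian fields, Biermé, Lacaux and Xiao [2] bound the hitting probability from below by a capacity and from above by the Hausdorff measure of the same order. Points in the critical dimension escape these bounds and were treated in [4] and [5], building on Talagrand [19].

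For harmonizable stable fields there are results on local times [16], [1] and on Hausdorff dimensions [18]. To our knowledge no criterion for polarity was known for any $\alpha<2$, not even for points in the critical dimension.

This paper shows that Kakutani's criterion holds for the fields (1.1) up to a critical tail weight and then breaks down. For the fractional stable field with $mH>d$, the compact polar sets are those of zero Riesz capacity of order $m-d/H$ **if and only if**
$$\alpha>\min\Big\{1,\ \frac{mH-d}{H\,(mH-d+1-H)}\Big\}.\tag{1.2}$$
Under (1.2), and for every $\alpha$ if $mH\le d$, hitting probabilities are comparable to capacity. If (1.2) fails, even the Hausdorff measure bound familiar from the Gaussian case is false. The general statements are Theorems 4.1 and 5.1.

The field is a Poisson sum of plane waves. A wave of very large amplitude traces a long ellipse and makes balls of certain radii much easier to hit. The threshold marks the point where this gain ceases to have a finite mean.

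Since the waves are periodic, distant parts of the path do not decouple. We get around this by estimating volumes in $L^\theta$ with $\theta>1$. Either the volumes swept out by different parts of the path are rarely large together, which gives a gain in Minkowski's inequality, or these parts overlap. The overlap comes from a quasi-invariance theorem for smooth shifts.

Several ingredients are borrowed. The conductance recursion is modelled on Lyons' theorem on tree percolation [12] and Marchal's proof of it [13]. The passage from trees to Euclidean capacity is as in Pemantle and Peres [17]. Independent frequency bands were used for such problems in [19], and the lower bound is the second moment method of [7].

Section 2 sets up the Poisson representation and Section 3 proves quasi-invariance. Section 4 contains the capacity criterion and Section 5 its failure.

## 2. Harmonizable fields as Poisson sums

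As in [10], $\lambda_A$ and $\Lambda_A$ are the smallest and largest real parts of the eigenvalues of a matrix $A$, and $Q(\mathbb R^d)$ consists of the $d\times d$ matrices with $\lambda_A>0$. For such $A$ and every $\delta>0$,
$$\|r^A\|\le Cr^{\lambda_A-\delta}\quad(r\le1),\qquad \|r^A\|\le Cr^{\Lambda_A+\delta}\quad(r\ge1).\tag{2.1}$$
The radial part $\tau_A$ is continuous, positive off the origin, and satisfies $\tau_A(r^Ax)=r\tau_A(x)$; see [14]. We use the version with unit sphere $\{x:\int_0^1\|r^Ax\|\,dr/r=1\}$. On $\mathbb C^m=\mathbb R^{2m}$ it is invariant under the *phase changes* $z\mapsto e^{i\beta}z$.

We write $|F|$ for Lebesgue measure, $\|\cdot\|_\theta$ for the norm of $L^\theta(\mathbb P)$, and $U_y$ for the closed ball of radius $y$ about $0$. The constants $c,C$ may change from line to line.

The following assumptions hold throughout.

* $E\in Q(\mathbb R^d)$ and $D,B\in Q(\mathbb R^m)$ satisfy $\Lambda_D<\lambda_E$, $DB=BD$ and $\lambda_B>1/2$.
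* $\phi$ is continuous, positive off the origin, and $\phi(r^{E^*}s)=r\phi(s)$.
* The law generating $\widetilde M$ is full, strictly operator-stable with exponent $B\oplus B$, and phase-invariant.

The condition $\lambda_B>1/2$ excludes a Gaussian part. The others are the hypotheses of Theorem 5.1 and Proposition 5.2 in [10], under which (1.1) is operator-stable and operator-self-similar with stationary increments. Put
$$p=\operatorname{trace}D,\qquad \sigma=p-q.$$

The Lévy measure $\nu$ of the generator is phase-invariant, its support spans $\mathbb C^m$ over $\mathbb R$, and $\nu(r^{-B}\,\cdot)=r\nu$. In the coordinates $z=u^B\zeta$, $\tau_B(\zeta)=1$, it is $u^{-2}du$ times a finite measure. Hence $\int_{\tau_B>1}\|z\|^\eta\,d\nu<\infty$ for $0<\eta<1/\Lambda_B$. Likewise, in the coordinates $s=y^{E^*}s_0$, $\phi(s_0)=1$, the measure $\phi(s)^{-q}ds$ is $dy/y$ times a finite measure.

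Let $\Pi$ be a Poisson process with intensity $\Theta(ds,dz)=\phi(s)^{-q}ds\,\nu(dz)$. Since $\phi(s)^{-qB}$ maps $\nu$ to $\phi(s)^{-q}\nu$, a comparison of Lévy measures shows that (1.1) has the version
$$X=\sum_{(s,z)\in\Pi}f_{s,z},\qquad f_{s,z}(t)=\operatorname{Re}\big((e^{i\langle t,s\rangle}-1)\phi(s)^{-D}z\big).$$
A point $(s,z)$ is *small* if $\tau_B(z)\le1$ and *large* otherwise. Sums are limits along increasing phase-invariant sets of finite intensity.

For a function $Z$ let
$$Z^{t,r}=r^{-D}\big(Z(t+r^E\cdot)-Z(t)\big).$$
This operation turns the point $(s,z)$ into $(r^{E^*}s,e^{i\langle t,s\rangle}z)$, and so preserves $\Theta$. Let $0<a<\lambda_D$ and $0<g<\lambda_E-\Lambda_D$. By (2.1), $f_{s,z}$ maps a given ball into an arc of an ellipse of length at most
$$C\min(1,\|s\|)\,\|\phi(s)^{-D}z\|\le C\chi(\phi(s))\|z\|,\qquad \chi(y)=\min(y^g,y^{-a}).\tag{2.2}$$

Next we sort the points into levels. Let $r_k=2^{-lk}$, $k\in\mathbb Z$, where the integer $l\ge1$ will be chosen in Section 4. For a large $\gamma$ put
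$$\omega(y)=y^{-\gamma}e^{-1/y}\Big/\sum_{k\in\mathbb Z}(r_ky)^{-\gamma}e^{-1/(r_ky)}.$$
The denominator is bounded above and below.

* Each small point independently receives level $k$ with probability $\omega(r_k\phi(s))$.
* A large point receives the level $k$ for which $r_{k+1}<\tau_D(\phi(s)^{-D}z)\le r_k$.

Thus large points are sorted by amplitude rather than by frequency. Let $X_k$ be the sum over level $k$, and define $X_{<k}$ and $X_{\ge k}$ accordingly. The $X_k$ are independent, and $(X_{k+j}^{t,r_k})_j$ has the law of $(X_j)_j$.

**Lemma 2.1.** *Let $U$ be a ball about $0$ and $0<\eta<\min(1,1/\Lambda_B)$.*

*(a) These sums converge a.s. uniformly on $U$, and $\mathbb E\sup_U\|X\|^\eta<\infty$. For the sum over the small points whose levels lie in a given set, the supremum over $U$ has moments of all orders, bounded uniformly in that set.*

*(b) There is $\varepsilon>0$ such that $\big\|\sup_U\|X_j\|\big\|_n\le C_nr_j^\varepsilon$ for all $j\ge0$ and $n\ge1$.*

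*(c) If $\gamma$ is large, the Lipschitz constant of $X_0$ on $U$ has a finite moment of some order $\eta_0\in(0,1)$.*

*Proof.* The function $(\chi(\phi(s))\|z\|)^\eta$ is $\Theta$-integrable over the large points. By (2.2) their sum converges absolutely and its supremum has a moment of order $\eta$.

For small $\varepsilon$ and $t,t'\in U$, (2.1) gives
$$\|f_{s,z}(t)-f_{s,z}(t')\|\le C\|t-t'\|^\varepsilon\min(\phi(s),1/\phi(s))^\varepsilon\|z\|.$$
So the increments of a sum over small points are symmetric, with $n$-th cumulants at most $C_n\|t-t'\|^{\varepsilon n}$. At level $j$ there is the further factor $\int y^{-\varepsilon n}\omega(r_jy)\,dy/y=C_nr_j^{\varepsilon n}$. Kolmogorov's criterion gives the moment bounds, and the Itô–Nisio theorem gives uniform convergence. The number of large points of level $j$ is Poisson with a fixed finite mean, and each contributes at most $Cr_j^\varepsilon$. This proves (a) and (b).

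For large $\gamma$ the small part of $X_0$ has a finite second moment in the Sobolev space $H^{d+1}(U)\subset C^1(U)$. A large point of level $0$ has $\phi(s)\le C\tau_D(z)$, hence Lipschitz constant at most $C\|z\|^C$. This proves (c). ∎

We fix such a $\gamma$.

**Lemma 2.2.** *Let $0<\eta<\min(1,1/\Lambda_B)$. Uniformly for $1/2\le\tau_E(t)\le1$ we have $0\le\mathbb Ee^{i\langle\xi,X(t)\rangle}\le Ce^{-c\|\xi\|^\eta}$, and $X(t)$ has a density bounded by $C(1+\|x\|)^{-\eta}$.*

*Proof.* The function $\Psi(v)=\int(1-\cos\langle v,z\rangle)\,\nu(dz)$ on $\mathbb R^{2m}$ is continuous and $B^*$-homogeneous. It is positive off $0$, because the support of $\nu$ is phase-invariant and spans the space. Hence $\Psi(v)\ge c\|v\|^\eta-C$. Now
$$-\log\mathbb Ee^{i\langle\xi,X(t)\rangle}=\int\Psi\big((e^{-i\langle t,s\rangle}-1)\phi(s)^{-D^*}\xi\big)\phi(s)^{-q}\,ds.$$
Restricting to those $s$ with $1\le\phi(s)\le2$ and $|e^{i\langle t,s\rangle}-1|\ge c$ gives the first claim.

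Write $X(t)$ as a sum of two independent copies of a vector $X'$ with half the intensity. The same argument shows that $X'$ has a bounded density. So the density of $X(t)$ at $x$ is at most $C\,\mathbb P(\|X'\|\ge\|x\|/2)\le C(1+\|x\|)^{-\eta}$. ∎

## 3. Smooth shifts

Let $Y$ be the sum over the small points of level $0$. Tossing a fair coin for each point gives $Y=Y'+Y''$ with independent, identically distributed summands. We split every level in this way. Fix a ball $U$ about $0$.

**Theorem 3.1** (Quasi-invariance). *Let $h:\mathbb R^d\to\mathbb R^m$ be smooth with $h(0)=0$. Then the law of $Y'+h$ on $C(U,\mathbb R^m)$ is equivalent to that of $Y'$. The density has moments of all orders, and these are bounded when $h$ ranges over a bounded subset of a finite-dimensional space.*

*Proof.* We add smaller and smaller points to the Poisson process so that their waves sum exactly to $h$.

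Let $\varphi$ be smooth, equal to $1$ on $U$, and supported in a cube $(-\ell,\ell)^d$. Put $\mathbb J=\frac\pi\ell(\mathbb Z+\frac12)^d$, and for $w=(w_j)_{j\in\mathbb J}\subset\mathbb C^m$ let
$$H_n[w](t)=\sum_{j\in\mathbb J}e^{i\langle t,j\rangle}\phi(j)^{-D}2^{-nB}w_j .$$
The Fourier expansion of $\varphi h$ gives $h=H_0[w^0]$ on $U$ with $w^0$ rapidly decreasing.

Choose a real basis $\zeta_1,\dots,\zeta_{2m}$ of $\mathbb C^m$ in $\operatorname{supp}\nu\cap\{1/2<\tau_B<1\}$. This is possible because, by analyticity of $r\mapsto r^B\zeta$, a linear functional vanishing on this set vanishes on $\operatorname{supp}\nu$. For small $\varepsilon>0$, the boxes
$$\Delta(n,j,\zeta)=\{(s,2^{-nB}\zeta'):\|s-j\|<\varepsilon,\ \|\zeta'-\zeta\|<\varepsilon\},\qquad n\ge0,\ j\in\mathbb J,\ \zeta=\pm\zeta_i,$$
are disjoint. For the Poisson process of $Y'$ they have intensity at least $c_\varepsilon2^n(1+\|j\|)^{-\gamma'}$, for a fixed $\gamma'$.

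Let $(s,z)=(s,2^{-nB}\zeta')$ lie in $\Delta(n,j,\zeta)$. On $U$ we have
$$e^{i\langle t,s\rangle}=e^{i\langle t,j\rangle}\big(1+\varphi(t)(e^{i\langle t,s-j\rangle}-1)\big).$$
Expand the bracket in a Fourier series and use $DB=BD$. This gives $e^{i\langle t,s\rangle}\phi(s)^{-D}z=H_n[w](t)$ on $U$, with
$$w_{j'}=(\delta_{jj'}+a_{j'-j})\,(\phi(j')/\phi(s))^D\zeta',\qquad |a_j|\le C_N\varepsilon(1+\|j\|)^{-N}\ \text{ for all }N.$$
We have $\phi(s')/\phi(j)=\phi\big(\phi(j)^{-E^*}j+\phi(j)^{-E^*}(s'-j)\big)$ for every $s'$, and $\|\phi(j)^{-E^*}\|\le C$. Hence $\phi(s)/\phi(j)\to1$ uniformly as $\varepsilon\to0$, and $(\phi(j')/\phi(j))^{\pm1}\le C(1+\|j-j'\|)^C$. For each fixed $N$ it follows that
$$\|w_{j'}-\delta_{jj'}\zeta\|\le o(1)\,(1+\|j-j'\|)^{-N}\qquad(\varepsilon\to0).\tag{3.1}$$

Suppose that before step $n$ the part of $h$ still to be produced is $H_n[w^n]$. For each $j$ write $w^n_j=\sum_ix_i\zeta_i$. Add $\lfloor|x_i|\rfloor$ independent points to $\Delta(n,j,\operatorname{sgn}(x_i)\zeta_i)$, drawn from the normalized intensity. Subtracting their complex waves leaves $H_{n+1}[w^{n+1}]$, where by (3.1)
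$$\|w^{n+1}_{j'}\|\le C_1\min(1,\|w^n_{j'}\|)+o(1)\sum_j(1+\|j-j'\|)^{-N}\|w_j^n\|.$$
Here $C_1$ depends only on $B$ and the basis.

Choose $L>d$ so large that $J_n=(C_1+1)^{n/L}$ satisfies $J_n^{d+\gamma'}\le2^{n/4}$, and take $N=L+d+1$. Then choose $\varepsilon$ so small that the convolution above has norm at most $1/2$ on $\ell^\infty$, both without a weight and with the weight $(1+\|j\|)^L$. Induction gives the deterministic bound
$$\|w^n_j\|\le C\min\big(1,\ J_n^L(1+\|j\|)^{-L}\big).\tag{3.2}$$
Thus $\|H_n[w^n]\|\le C2^{-n/2}J_n^d\to0$ uniformly. Taking real parts and subtracting the value at $0$, we find that the functions $f_{s,z}$ of the added points sum to $h$ on $U$.

It remains to compare the laws of the two configurations. By (3.2), step $n$ adds at most $C$ points to each box, and only to boxes with $\|j\|\le CJ_n$. The intensities $\lambda$ of these boxes satisfy $\sum1/\lambda\le C2^{-3n/4}$. Adding $k$ points to a box with Poisson count $M$ has density $M(M-1)\cdots(M-k+1)/\lambda^k\le e^{k(M/\lambda-1)}$. Its $r$-th moment is at most
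$$\exp\big(\lambda(e^{rk/\lambda}-1-rk/\lambda)\big)\le e^{C_r/\lambda}.$$

Call $\{2^{-n-1}<\tau_B(z)\le2^{-n}\}$ layer $n$. Given the earlier layers of the enlarged configuration, the law of its layer $n$ is a mixture of laws whose densities have $r$-th moment at most $\exp(C_r2^{-3n/4})$. By convexity the mixture obeys the same bound. So the likelihood ratio martingale is bounded in every $L^r$.

This proves absolute continuity and the moment bounds for the configurations, and therefore for their sums. Applying the result to $-h$ gives equivalence. ∎

**Corollary 3.2.** *Let $\psi:\mathbb R^d\to\mathbb R$ be smooth with $\psi(0)=0$. There is a random function $\rho\ge0$ on $\mathbb R^m$, determined by $(Y',Y'')$, such that*
$$\mathbb EF(Y)=\mathbb E\int F(Y+\psi x)\rho(x)\,dx\tag{3.3}$$
*for all measurable $F\ge0$ on $C(U,\mathbb R^m)$. It can be chosen to have either one of the following properties.*

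*(a) Almost surely $\rho$ is bounded away from $0$ on every ball.*

*(b) $\rho$ vanishes off $U_2$, and $\sup\rho$ has moments of all orders.*

*Proof.* Let $\varrho(\cdot,x)$ be a jointly measurable density of the law of $Y'-\psi x$ with respect to that of $Y'$. Then $\mathbb EF(Y')=\mathbb E[F(Y'+\psi x)\varrho(Y',x)]$. Integrate against a probability density $\varphi$, and do the same for $Y''$. This gives (3.3) with
$$\rho=(\varrho(Y',\cdot)\varphi)*(\varrho(Y'',\cdot)\varphi).$$
If $\varphi>0$ everywhere, $\rho$ is a convolution of two a.e. positive integrable functions. It is then positive and lower semicontinuous, which gives (a). For (b), take $\varphi$ uniform on $U_1$ and use the Cauchy–Schwarz inequality. ∎

## 4. Hitting probabilities and capacity

Let $G_\sigma(r)$ be $r^{-\sigma}$, $\log(e+1/r)$ or $1$, according as $\sigma>0$, $\sigma=0$ or $\sigma<0$. For compact $A\subset\mathbb R^m$ put
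$$\mathcal E(\mu)=\iint G_\sigma(\tau_D(x-y))\,\mu(dx)\mu(dy),\qquad \operatorname{Cap}(A)=\sup_\mu\frac1{\mathcal E(\mu)},$$
where $\mu$ ranges over the probability measures on $A$. For $a,g,\sigma>0$ let
$$b(a,g,\sigma)=\max\Big\{1,\frac{a(g+\sigma)}{\sigma(g+a)}\Big\}.$$
The threshold is $b_c=b(\lambda_D,\lambda_E-\Lambda_D,\sigma)$ if $\sigma>0$, and $b_c=\infty$ if $\sigma\le0$.

**Theorem 4.1** (Capacity criterion). *Let $T\subset\mathbb R^d\setminus\{0\}$ be compact with non-empty interior, and let $R_0>0$. There are $c,C>0$ such that for all compact $A\subset U_{R_0}$:*

*(a) $\mathbb P(X(T)\cap A\ne\emptyset)\ge c\operatorname{Cap}(A)$.*

*(b) If $\Lambda_B<b_c$, then $\mathbb P(X(T)\cap A\ne\emptyset)\le C\operatorname{Cap}(A)$.*

Part (b) applies in particular whenever $\Lambda_B<1$, that is, whenever the field has a finite mean.

Take $\psi=1$ on $T$ in Corollary 3.2. Since $X-Y$ is independent of $(Y',Y'')$,
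$$\mathbb P(X(T)\cap A\neq\emptyset)=\mathbb E\int_{A-X(T)}\rho(x)\,dx.\tag{4.1}$$
So we have to estimate the volume of $A-X(T)$.

*Proof of Theorem 4.1 (a).* Let $\mu$ be a probability measure on $A$ and $\mu_T=\int_T\mu*\delta_{-X(t)}\,dt$. By Lemma 2.2 and scaling,
$$\mathbb E\int|\widehat{\mu_T}|^2\,d\xi\le C\int_0^Cr^{q-1}\int|\widehat\mu(\xi)|^2e^{-c\|r^{D^*}\xi\|^\eta}d\xi\,dr.$$
The inner integral is at most $Cr^{-p}(\mu\otimes\mu)\{\tau_D(x-y)\le r\}$. To see this, rescale to $r=1$ and let $\varphi\ge0$ be a bump function with small support. The integral of $|\widehat\mu|^2$ over the unit ball about any $\xi_0$ is at most $C\int|\mu*(e^{i\langle\xi_0,\cdot\rangle}\varphi)|^2\le C\int(\mu*\varphi)^2$. Now sum over a grid of points $\xi_0$.

Hence $\mathbb E\int|\widehat{\mu_T}|^2\le C\mathcal E(\mu)$. The measure $\mu_T$ has mass $|T|$ and is carried by $A-X(T)$. By the Markov and Cauchy–Schwarz inequalities, $|A-X(T)|\ge c/\mathcal E(\mu)$ with probability at least $1/2$.

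Choose $\rho$ as in Corollary 3.2 (a). With probability at least $3/4$, the set $A-X(T)$ lies in a fixed ball on which $\rho\ge c$. Now use (4.1). ∎

For (b) we need three lemmas and an induction over the levels. Assume $\Lambda_B<b_c$. By continuity we can fix positive numbers
$$a<\lambda_D,\qquad g<\lambda_E-\Lambda_D,\qquad \sigma'>\sigma,\qquad \alpha<1/\Lambda_B$$
such that $b'=b(a,g,\sigma')$ satisfies $\alpha b'>1$. We also fix $1<\theta<\theta'<\min(2,\alpha b')$.

**Lemma 4.2.** *There are lattices $L_0\subset L_1\subset\cdots$ in $\mathbb R^d$, compact sets $Q_k\ni0$, and a constant $C_0\ge1$ independent of $l$, with the following properties.*

*(a) $r_k^{-E}L_k$ is $1/C_0$-separated, and $r_k^{-E}Q_k\subset U_{C_0}$.*

*(b) $L_0+Q_0=\mathbb R^d$, and $Q_k=\Delta_k+Q_{k+1}$ for a system $\Delta_k$ of representatives of $L_{k+1}/L_k$.*

*(c) $\#\Delta_k=v_k/v_{k+1}$, where $r_k^q\le v_k\le2^dr_k^q$.*

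*Proof.* In a real Jordan basis $(e_i)$, $E$ is a sum of three commuting matrices: $\operatorname{diag}(a_i)$, a skew-symmetric one and a strictly triangular one. Put $L_k=\bigoplus_i2^{-\lfloor lka_i\rfloor}\mathbb Ze_i$ and $v_k=\prod_i2^{-\lfloor lka_i\rfloor}$. Up to a rotation, $r_k^{-E}L_k$ is generated by a triangular matrix with diagonal entries in $[1,2)$. It is therefore uniformly separated and uniformly relatively dense.

Choose $\Delta_k\ni0$ with $r_k^{-E}\Delta_k$ uniformly bounded, and let $Q_k=\sum_{i\ge k}\Delta_i$. The closed set $L_0+Q_0$ contains every $L_k$, so it is $\mathbb R^d$. ∎

The sets $I=t_I+Q_k$ with $t_I\in L_k$ are the *time cells* of level $k$. Each is the union of its $v_k/v_{k+1}$ *children*. Overlaps will do no harm. The same construction with $D$ gives the *space cells* in $\mathbb R^m$, and we use one constant $C_0$ for both.

Two time cells $I,I'$ of level $k$ are *near* if $\|r_k^{-E}(t_I-t_{I'})\|<3C_0$, and *far* otherwise. Each cell is near at most $M_0$ cells, with $M_0$ independent of $l$. We now fix $l$ so large that
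$$\|r_1^E\|\le\tfrac12,\qquad\|r_1^{-D}\|\,\|r_1^E\|\le\tfrac12,\qquad(M_0v_{k+1}/v_k)^{\theta-1}\le\tfrac18\quad\text{for all }k.\tag{4.2}$$
From now on $U=U_{2C_0}$. For $I$ of level $k$, let $\operatorname{Lip}_I(Z)$ be the Lipschitz constant of $Z^{t_I,r_k}$ on $U$. By (4.2), $\operatorname{Lip}_{I'}(Z)\le\frac12\operatorname{Lip}_I(Z)$ for every child $I'$ of $I$.

The effect of the large points at scale $r$ is measured by
$$N(r)=\prod_{(s,z)\in\Pi\text{ large}}\big(1+C_2\,\chi(r\phi(s))\|z\|\big),$$
where $C_2$ is a large constant. The process $N(e^x)$ is stationary in $x$. By the exponential formula for Poisson processes, $N(1)$ has a finite moment of some positive order. The next lemma is the only place where the threshold enters.

**Lemma 4.3.** *The variable $N^*=\min_{i\ge0}r_i^{-\sigma'}N(1/r_i)$ has finite moments of all orders below $\alpha b'$.*

*Proof.* To a large point attach the function $x\mapsto\log(\chi(e^x\phi(s))\|z\|)$. Its graph is a tent of height $\log\|z\|$, with slope $g$ on the left and $-a$ on the right. If $\|z\|>1$, it is positive on an interval, its *base*, of length $(1/a+1/g)\log\|z\|$.

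Fix $\varepsilon\in(0,1)$ and $w>1$. Let $N^\flat(r)$ be the product of those factors of $N(r)$ for which $\chi(r\phi(s))\|z\|\le w$. By the exponential formula it has moments of all orders. Consider the grid points $x=\log(1/r_i)$ in $[0,(1-\varepsilon)y/\sigma']$. Outside an event whose probability decays faster than any exponential in $y$, we have $N^\flat(e^x)\le e^{\varepsilon y}$ at all of them.

Suppose that this holds and that $N^*>e^y$. Let $\Pi_y$ be the set of large points with $\|z\|>w$ whose base meets $[0,y/\sigma']$.

* At each of our grid points $N(e^x)>e^{\varepsilon y}$, so the grid point lies in the base of a point of $\Pi_y$. Hence the parts of the bases to the right of $0$ have total length at least $(1-\varepsilon)y/\sigma'-C\#\Pi_y$.
* Since $N(1)>e^y$, the positive values at $0$ of these tents sum to at least $(1-\varepsilon)y-C\#\Pi_y$. A tent with value $v>0$ at $0$ has height at least $v$, and its base extends at least $v/g$ to the left of $0$.

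Comparing once the heights and once the lengths of the bases, we get
$$\prod_{\Pi_y}C\|z\|\ge e^{(1-\varepsilon)b'y},$$
with $C$ independent of $w$. On the other hand, for large $w$,
$$\mathbb E\prod_{\Pi_y}(C\|z\|)^\alpha\le\exp\Big(C\int_{\|z\|>w}\|z\|^\alpha(y+\log\|z\|)\,d\nu\Big)\le Ce^{\varepsilon y}.$$
Thus $\mathbb P(N^*>e^y)\le C_\varepsilon e^{-((1-\varepsilon)\alpha b'-\varepsilon)y}$. ∎

**Lemma 4.4.** *There is $c_0\in(0,1/2)$ with the following property. Let $I$ be a time cell of level $k$ and $P$ a space cell of level $k+j$, $j\ge1$. Select at random some descendants of $I$ of level $k+j$, each with probability at most $\delta$, and let $T'$ be their union. The selection may depend on $\Pi$.*

*(a) If $Z=h+X_{\ge k}$ with $h$ deterministic and $\operatorname{Lip}_I(h)\le R$, then*
$$\big\|\,|P-Z(T')|\,\big\|_{\theta'}\le C_R\,\delta^{c_0}v_kr_{k+j}^\sigma .$$

*(b) If $k=0$, the same bound holds for $|(P-X(T'))\cap U_2|$.*

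*Proof.* In case (b) put $Z=X$. Let $I'$ be a descendant of $I$ of level $i$, and $P'$ a space cell of level $i$. Let $\Omega(I')$ be the supremum over $U$ of the norm of $Z^{t_{I'},r_i}$ with the large points removed. By Lemma 2.1 (a) its moments of all orders are bounded in terms of $R$.

An arc of length at most $\varsigma$ is covered by $\lceil\varsigma\rceil$ balls of radius $\min(1,\varsigma)$. So a sum of arcs is covered by $\prod\lceil\varsigma\rceil$ balls of radius $\sum\min(1,\varsigma)$. Moreover $\lceil\varsigma\rceil(1+\min(1,\varsigma))^m\le1+2^{m+1}\varsigma$. With (2.2) and $C_2$ large enough, this gives
$$|P'-Z(I')|\le Cr_i^pN(r_i)(1+\Omega(I'))^m.\tag{4.3}$$

Let $V$ be the volume to be estimated, divided by $v_kr_{k+j}^\sigma$. For $0\le i<j$, take for $P'$ the ancestor of $P$ of level $k+j-i$, and sum (4.3) over all descendants $I'$ of that level. This gives
$$V\le Cr_i^{-\sigma}N(r_{k+j-i})\,\overline\Omega_i,$$
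where $\overline\Omega_i$ is the average of $(1+\Omega(I'))^m$. Also $V\le r_j^{-\sigma}\Omega'$, where $\Omega'$ has bounded moments of all orders. This follows from Lemma 2.1 (b) in case (a), and is trivial in case (b).

The variable $\widetilde N=\min_{i\ge0}r_i^{-\sigma'}N(r_{k+j-i})$ has the law of $N^*$. Use the first bound if the minimum is attained at some $i<j$, and the second otherwise:
$$V\le C\widetilde N\Big(\Omega'+\sum_{i<j}r_i^{\sigma'-\sigma}\overline\Omega_i\Big).$$
By Lemma 4.3 and Hölder's inequality, $\|V\|_{\theta''}\le C_R$ for some $\theta''>\theta'$.

Now sum (4.3) over the selected cells only. This gives $V\le CN(r_{k+j})\Omega''$ with $\mathbb E\Omega''\le C_R\delta^{1/2}$. Hence $(\mathbb EV^\eta)^{1/\eta}\le C_R\delta^{1/2}$ for a small $\eta>0$. Interpolation between the exponents $\eta$ and $\theta''$ finishes the proof. ∎

Fix $A$ and $n\ge1$, and consider the space cells of levels $0,\dots,n$ that meet $A$. They form finitely many trees, whose leaves are the cells of level $n$. Let $A_P$ be the union of the leaves below $P$. For a leaf put $\mathcal C(P)=r_n^\sigma$. For $P$ of level $k<n$ put
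$$S(P)=\sum_{P'\text{ child of }P}\mathcal C(P'),\qquad\frac1{\mathcal C(P)}=\frac1{r_k^\sigma}+\frac1{S(P)}.\tag{4.4}$$
Let $u(P)=\mathcal C(P)/r_k^\sigma$. Then $u=1$ at the leaves, and $\mathcal C=(1-u)S$ elsewhere.

Starting from $P_0=P$, choose $P_{j+1}$ among the children of $P_j$ with probabilities proportional to $\mathcal C$. By (4.4),
$$\mathbf P(P_j=P')=\frac{\mathcal C(P')}{S(P)}\prod_{i=1}^{j-1}(1-u_i),\qquad j\ge1,\tag{4.5}$$
where the $u_i$ are the values of $u$ at the cells strictly between $P$ and $P'$. Put $\bar u_j=\mathbf Eu(P_j)$, with $\bar u_j=0$ beyond the leaves.

Let $\kappa=2^{-\eta_0/2}$ and fix $\lambda\in(\kappa^{c_0},1)$. Define
$$\Gamma(P)=(1-\lambda)\sum_{j\ge0}\lambda^j\bar u_j\in[0,1],\qquad\mathcal C^*(P)=\mathcal C(P)\big(1-\tfrac12\Gamma(P)\big).$$
The correction $\Gamma$ will pay for the levels at which a large point prevents us from finding an overlap.

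**Proposition 4.5.** *There are $R$ and $K$, independent of $A$ and $n$, with the following property. Let $P$ be a cell of level $k$ in one of the trees, $I$ a time cell of level $k$, and $h$ a deterministic function with $\operatorname{Lip}_I(h)\le R$. Then*
$$\big\|\,|A_P-(h+X_{\ge k})(I)|\,\big\|_\theta\le Kv_k\,\mathcal C^*(P).$$

*Proof.* We use downward induction on $k$. We shall choose first $R$ and then $K\ge1$, and no other constant will depend on $K$.

Put $Z=h+X_{\ge k}$ and $V=|A_P-Z(I)|$. By Lemma 2.1 (b), $\|V\|_\theta\le C_Rr_k^p$. For large $K$ this settles the case $u(P)\ge1/4$, which includes the leaves.

So let $u=u(P)<1/4$. Write $S=S(P)$ and
$$\bar\Gamma=\mathbf E\Gamma(P_1)=(1-\lambda)\sum_{j\ge1}\lambda^{j-1}\bar u_j,\qquad\overline W=Kv_kS\big(1-\tfrac\lambda2\bar\Gamma\big).$$
Since $\Gamma(P)=(1-\lambda)u+\lambda\bar\Gamma$, it suffices to prove
$$\|V\|_\theta\le(1-2u)\overline W.\tag{4.6}$$
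Below, *depth $j$* means level $k+j$, and $\mathcal F_j$ is generated by the points and coin tosses of all levels less than $k+j$.

*Step 1: waiting for a small drift.* Fix $j_0\ge1$ and a chain $I=I^{(0)},I^{(1)},\dots$ of successive children. Put
$$\ell_j=\operatorname{Lip}_{I^{(j)}}(h+X_k+\dots+X_{k+j-1}),\qquad J=\min\{j\ge j_0:\ell_j\le R\}.$$
Then $\ell_{j+1}\le\frac12(\ell_j+\xi_j)$, where the $\xi_j=\operatorname{Lip}_{I^{(j)}}(X_{k+j})$ are i.i.d. with a moment of order $\eta_0$. So for large $R$ we have $\mathbb E[\ell_{j+1}^{\eta_0}\mid\mathcal F_j]\le\kappa\ell_j^{\eta_0}$ on $\{\ell_j>R\}$. Furthermore, $\ell_{j_0}>R$ implies $\ell_{j_0}\le2\sum_{i=1}^{j_0}2^{-i}\xi_{j_0-i}$. Hence
$$\mathbb P(J>j)\le C_3R^{-\eta_0}\kappa^{j-j_0},\qquad j\ge j_0,\tag{4.7}$$
with $C_3$ independent of $R$ and $j_0$. For large $R$ it follows that $\mathbb P(J>j)\le\kappa^{j-j_0}$ for all $j$.

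*Step 2: the children one at a time.* Let $I_1,\dots,I_M$ be the children of $I$, so that $M=v_k/v_{k+1}$. Put $F_i=A_P-Z(I_i)$ and $W_i=|F_i|$. We claim that
$$\|W_i\|_\theta\le\overline W/M,\tag{4.8}$$
$$\|W_i1_{\mathcal A}\|_\theta\le C_R\,\kappa^{-j_0}\,\mathbb P(\mathcal A)^{1/\theta-1/\theta'}\,\overline W\qquad\text{for }\mathcal A\in\mathcal F_{j_0}.\tag{4.9}$$

Call a descendant $P'$ of $P$ of depth $j\ge1$ *heavy* if $u(P')\ge(j+1)^{-2}$. All leaves are heavy. Let $\mathcal L_j$ consist of the descendants of depth $j$ with no heavy ancestor at depths $1,\dots,j-1$, and let $\mathcal H_j$ consist of its heavy members. On $\mathcal L_j$ the product in (4.5) is at least $\prod_{i\ge2}(1-i^{-2})=1/2$. Its reciprocal is therefore at most $\min(2,1+2\sum u_i)$. So the numbers $\beta_j=\sum_{\mathcal L_j}\mathcal C^*(P')$ satisfy
$$\beta_1=S\big(1-\tfrac12\bar\Gamma\big),\qquad\beta_j\le2S,\qquad\beta_j-\beta_1\le\frac{3S\bar\Gamma\lambda^{-j}}{1-\lambda}.\tag{4.10}$$
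A heavy cell of depth $j$ has $r_{k+j}^\sigma\le(j+1)^4u(P')\mathcal C(P')$. Hence
$$r_{k+j}^\sigma\,\#\mathcal H_j\le2(j+1)^4S\bar u_j\le\frac{2(j+1)^4S\bar\Gamma\lambda^{-j}}{1-\lambda}.\tag{4.11}$$

Given $(t,x)\in I_i\times A_P$, follow a chain of time cells containing $t$ and a chain of space cells containing $x$. Stop at depth $J$ or at the first heavy cell, whichever comes first. This shows that $W_i\le W'+W''$, where
$$W'=\sum_j\ \sum_{I':\,J=j}\ \sum_{P'\in\mathcal L_j}|A_{P'}-Z(I')|,\qquad W''=\sum_j\sum_{P'\in\mathcal H_j}|P'-Z(T_j)|.$$
Here $I'$ runs over the cells of depth $j$ in the tree of $I_i$, and $T_j$ is the union of those with $J>j$. Lemma 4.4 (a), Step 1 and (4.11) give
$$\|W''\|_{\theta'}\le C_Rv_kS\bar\Gamma\sum_j(j+1)^4\lambda^{-j}\kappa^{c_0(j-j_0)}\le C_R\kappa^{-j_0}v_{k+1}S\bar\Gamma.\tag{4.12}$$

Now choose the chain through $I_i$ uniformly at random, independently of the field. It passes through a given cell of depth $j$ with probability $v_{k+j}/v_{k+1}$. So $W'/v_{k+1}$ is the average over the chain of $v_{k+J}^{-1}\sum_{\mathcal L_J}|A_{P'}-Z(I^{(J)})|$. Conditionally on $\mathcal F_j$, the induction hypothesis applies on $\{J=j\}$. By the inequalities of Jensen and Minkowski,
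$$\|W'1_{\mathcal A}\|_\theta\le Kv_{k+1}\|\beta_J1_{\mathcal A}\|_\theta\qquad\text{for }\mathcal A\in\mathcal F_{j_0}.\tag{4.13}$$
Together with $\beta_J\le2S$, (4.12) and Hölder's inequality, this proves (4.9).

For (4.8) take $j_0=1$. By (4.7) and (4.10), and since $\kappa^{1/\theta}<\lambda$,
$$\|\beta_J\|_\theta\le\beta_1+\sum_{j\ge2}\mathbb P(J=j)^{1/\theta}(\beta_j-\beta_1)_+\le S\big(1-\tfrac12\bar\Gamma+CR^{-\eta_0/\theta}\bar\Gamma\big).$$
Fix $R$ so large that $CR^{-\eta_0/\theta}\le(1-\lambda)/4$. For large $K$, (4.12) is at most $Kv_{k+1}S\bar\Gamma(1-\lambda)/4$. Adding the two bounds gives (4.8).

*Step 3: the overlap.* Let $W=\sum_iW_i$, so that $V\le W$ and $\|W\|_\theta\le\overline W$. If $\|V\|_\theta\le\overline W/2$, then (4.6) holds. Otherwise $\mathbb EW^\theta\ge\overline W^\theta/4$. As $\theta<2$,
$$W^\theta\le\sum_iW_i\Big(\sum_{j\text{ near }i}W_j\Big)^{\theta-1}+\sum_{i,j\text{ far}}W_iW_j^{\theta-1}.$$
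By Hölder's inequality, (4.8) and (4.2), the first sum has expectation at most $\overline W^\theta/8$. So some far pair satisfies $\mathbb EW_iW_j^{\theta-1}\ge\overline W^\theta/(8M^2)$.

Fix a smooth $\psi$ with $\psi(t)=0$ for $\|r_1^{-E}t\|\le C_0$ and $\psi(t)=1$ for $\|r_1^{-E}t\|\ge2C_0$. Apply Corollary 3.2 (a) to the small part of $X_k^{t_{I_j},r_k}$, which has the law of $Y$. Adding $\psi x$ to it translates $F_i$ by $-r_k^Dx$ relative to $F_j$. Therefore
$$\mathbb E\big[|F_i\cap F_j|\,W_j^{\theta-1}\big]=\mathbb E\Big[W_j^{\theta-1}\int|(F_i-r_k^Dx)\cap F_j|\,\rho(x)\,dx\Big].\tag{4.14}$$
Here $\rho$ is $\mathcal F_1$-measurable and has a fixed law.

With $\varepsilon$ from Lemma 2.1 (b), consider the events
$$\mathcal A_\iota=\Big\{\sup_U\|X_{k+\iota}^{t_I,r_k}\|>yr_\iota^{\varepsilon/2}\Big\}\in\mathcal F_{\iota+1},\qquad\iota\ge0.$$
Their probabilities are at most $C_N(r_\iota^{\varepsilon/2}/y)^N$ for every $N$. By (4.9) we can fix $y$ such that $\sum_\iota\|W_i1_{\mathcal A_\iota}\|_\theta\le\overline W/(32M^2)$. If no $\mathcal A_\iota$ occurs, then $r_k^{-D}(F_i-F_j)\subset U_{y'}$ for a constant $y'$. Again by (4.9), we can fix $\delta>0$ such that $\mathcal A'=\{\inf_{U_{y'}}\rho<\delta\}$ satisfies $\|W_i1_{\mathcal A'}\|_\theta\le\overline W/(32M^2)$. These choices are uniform, since $M$ is bounded.

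Let $\mathcal G$ be the event that none of these events occurs. Then $\mathbb E[W_iW_j^{\theta-1}1_{\mathcal G}]\ge\overline W^\theta/(16M^2)$. The measure $W_i1_{\mathcal G}\,d\mathbb P$ has mass at most $\overline W$, so Hölder's inequality for it gives $\mathbb E[W_iW_j^\theta1_{\mathcal G}]\ge c\overline W^{\theta+1}$.

On $\mathcal G$ the integral in (4.14) is at least $\delta r_k^{-p}W_iW_j$. Since $V\le W-|F_i\cap F_j|$,
$$\mathbb EV^\theta\le\mathbb EW^\theta-\mathbb E\big[|F_i\cap F_j|\,W_j^{\theta-1}\big]\le\overline W^\theta\big(1-cr_k^{-p}\overline W\big).$$
Finally $r_k^{-p}\overline W\ge Ku/2$, and $c$ does not depend on $K$. So (4.6) holds for large $K$. ∎

*Proof of Theorem 4.1 (b).* Cover $T$ and $A$ by boundedly many cells of level $0$. Let $I$ and $P$ be two of them, with $P\cap A\ne\emptyset$.

Run Steps 1 and 2 with $k=0$, $j_0=1$ and $h=X_{<0}$. Now $\operatorname{Lip}_I(h)\le\sum_{i\ge1}2^{-i}\xi_{-i}$, where the $\xi_{-i}$ are copies of $\xi_0$. So $\mathbb E\ell_1^{\eta_0}\le C$, and again $\mathbb P(J>j)\le C\kappa^j$. Inequality (4.13) follows from Proposition 4.5 as before. After intersecting all sets with $U_2$, (4.12) follows from Lemma 4.4 (b). Hence
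$$\big\|\,|(A_P-X(I))\cap U_2|\,\big\|_\theta\le CS(P)\le C\,\mathcal C(P),$$
where the last step uses $S(P)\le C$. By (4.1), Corollary 3.2 (b) and Hölder's inequality, it remains to show that $\limsup_n\mathcal C(P)\le C\operatorname{Cap}(A)$.

Induction in (4.4) gives
$$\frac1{\mathcal C(P)}=\sum_{k=0}^nr_k^{-\sigma}\sum_{P'}\mathbf P(P_k=P')^2\ \ge1.$$
For each leaf $P'$, put mass $\mathbf P(P_n=P')$ at a point of $A\cap P'$, and call the resulting measure $\mu_n$. Each cell of level $k$ comes within $\tau_D$-distance $r_k$ of boundedly many others. So for $k\le n$,
$$(\mu_n\otimes\mu_n)\{\tau_D(x-y)<r_k\}\le C\sum_{P'}\mathbf P(P_k=P')^2.$$
Take a subsequence along which $\mathcal C(P)$ tends to its upper limit and $\mu_n$ converges weakly to a probability measure $\mu$ on $A$. The sets in the last display are open, so $\mathcal E(\mu)\le C/\limsup_n\mathcal C(P)$. ∎

**Corollary 4.6.** *For every admissible $B$, points are polar for $X$ if and only if $\operatorname{trace}D\ge\operatorname{trace}E$.*

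*Proof.* For $\sigma\le0$ this is Theorem 4.1. Let $\sigma>0$. Inequality (4.3) does not use the threshold. Summing it over the cells of level $i$ bounds $|X(T)|$ by $r_i^\sigma$ times a tight sequence of random variables. So $|X(T)|=0$, and (4.1) applies. ∎

## 5. Non-polar sets of capacity zero

Let $\sigma>0$. Call $A$ *$\sigma$-null* if it can be covered by sets $x_i+y_i^DU_1$ with $\sum y_i^\sigma$ arbitrarily small. This means that its $\sigma$-dimensional Hausdorff measure with respect to $\tau_D$ vanishes. A compact $\sigma$-null set has capacity zero, because a measure of finite energy has a non-zero restriction $\mu$ with $\mu(x+y^DU_1)\le Cy^\sigma$.

Decompose $\mathbb C^m$ into the joint generalized eigenspaces of $D$ and $B$. Let $V_h$ be the sum of those whose eigenvalues have real parts $h$ and $\Lambda_B$, respectively. Call a pair $h_1\le h_2$ *attained* if $\nu$ charges the set of vectors with non-zero components in both $V_{h_1}$ and $V_{h_2}$. By fullness, $(h,h)$ is attained whenever $V_h\ne\{0\}$.

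**Theorem 5.1** (Failure of the criterion). *Let $\sigma>0$, let $(h_1,h_2)$ be attained, and assume that $\Lambda_B\ge b(h_1,\lambda_E-h_2,\sigma)$. Then there is a deterministic $\sigma$-null Borel set $A_\infty$ such that $X^{-1}(A_\infty)$ is almost surely a dense $G_\delta$ set. For $T$ as in Theorem 4.1 and every $\varepsilon>0$, there is a compact $\sigma$-null set $A$ with $\mathbb P(X(T)\cap A\ne\emptyset)>1-\varepsilon$.*

The proof rests on the occupation time $\mathcal T(Z)=|\{t\in\mathbb R^d:\|Z(t)\|\le2\}|$.

**Lemma 5.2.** *Under the assumptions of Theorem 5.1, $\mathbb E[1/\mathcal T(X)]=\infty$.*

*Proof.* Note that $\Lambda_B\ge1$. Fix $0<\eta<1/\Lambda_B$ and put $\varepsilon=3(1-\eta)/\eta$.

*Step 1: the effect of one additional point.* Fix $(s,z)$ and a number $k_1\ge0$. Let $f=f_{s,e^{i\beta}z}$, with $\beta$ uniform and independent of $X$. For $k\ge0$ put
$$s_k=2^{kE^*}s,\qquad N_k=\min(1,\|s_k\|)\,\|\phi(s_k)^{-D}z\|,\qquad d_k=1+\min(k,|k-k_1|).$$
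We claim that with probability at least $1/2$,
$$\mathcal T(X+f)\le C\Sigma,\qquad\Sigma=\sum_{k\ge0}\frac{d_k^\varepsilon\,2^{-k\sigma}}{\max(1,N_k)},\tag{5.1}$$
where $C$ does not depend on $s,z,k_1$.

Some coordinate of $f_k=f^{0,2^k}$ equals $w(\cos(\langle t,s_k\rangle+\beta_k)-\cos\beta_k)$, with $w\ge c\|\phi(s_k)^{-D}z\|$ and $\beta_k$ uniform. We have $\cos(x+\beta_k)-\cos\beta_k=-2\sin(\frac x2)\sin(\frac x2+\beta_k)$, and one of the two sines has modulus at least $\frac12|\sin\beta_k|$. Hence
$$|\{t:\tau_E(t)\le1,\ \|f_k(t)\|\le y\}|\le\frac{Cy}{N_k|\sin\beta_k|}.\tag{5.2}$$

Let $y_k=y_0d_k^{2/\eta}$. Let $\mathcal G$ be the event that, for all $k$, $|\sin\beta_k|\ge1/y_k$ and $\|X^{0,2^k}\|\le y_k$ on $\{\tau_E\le1\}$. By Lemma 2.1 (a), $\mathbb P(\mathcal G)\ge3/4$ if the constant $y_0$ is large.

By (5.2), the times with $\tau_E(t)\le1$ contribute at most $C/\max(1,N_0)$ to $\mathcal T(X+f)$ on $\mathcal G$. Now let $k\ge1$. After rescaling, the times with $2^{k-1}<\tau_E(t)\le2^k$ count when $X^{0,2^k}(t)+f_k(t)\in2^{-kD}U_2$. By Lemma 2.2 their expected contribution on $\mathcal G$, given $\beta$, is at most
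$$C2^{-k\sigma}1_{\{|\sin\beta_k|\ge1/y_k\}}\int_{\tau_E\le1}(1+\|f_k\|)^{-\eta}1_{\{\|f_k\|\le y_k+C\}}\,dt.$$
By (5.2) the mean of this over $\beta$ is at most $C2^{-k\sigma}y_k^{1-\eta}(\log y_k)/\max(1,N_k)$. Thus $\mathbb E[\mathcal T(X+f)1_{\mathcal G}]\le C\Sigma$, and (5.1) follows from Markov's inequality.

*Step 2: the choice of the point.* Put $a=h_1$ and $g=\lambda_E-h_2$. If $\zeta$ has a non-zero component in $V_h$, then
$$\|y^{-D}u^B\zeta\|\ge c(\zeta)\,y^{-h}u^{\Lambda_B}\qquad\text{for all }y,u>0.$$
Indeed, let $\zeta'\ne0$ be a component of $\zeta$ in a joint generalized eigenspace within $V_h$. Let $\mathfrak n$ be the algebra without unit generated by the nilpotent parts of $D$ and $B$. Up to a scalar of modulus $y^{-h}u^{\Lambda_B}$, the vector $y^{-D}u^B\zeta'$ lies in the affine space $\zeta'+\mathfrak n\zeta'$, which does not contain $0$. In the same way $\|y^{E^*}s_0\|\ge c(s_0)y^{\lambda_E}$ for almost every direction $s_0$.

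Choose sets of directions $s_0$ and $\zeta$ of positive measure, the latter phase-invariant, on which these bounds hold with a uniform constant for $h=h_1$ and $h=h_2$. Let $\mathcal R$ consist of the points $(s,u^B\zeta)$ with such directions for which $u\ge u_0$ and $2^{-k_0}\le\phi(s)\le2^{1-k_0}$. The number $k_0=k_0(u)\ge0$ is chosen below. On $\mathcal R$ the intensity of $u$ is $cu^{-2}du$, so $\mathbb P(\Pi(\mathcal R)=0)\ge3/4$ for large $u_0$.

Put $L=u^{\Lambda_B}$ and $k_1=k_0+a^{-1}\log_2L$. By Mecke's formula and (5.1),
$$\mathbb E\frac1{\mathcal T(X)}\ge\int_{\mathcal R}\mathbb E\frac{1_{\{\Pi(\mathcal R)=0\}}}{\mathcal T(X+f_{s,z})}\,d\Theta\ge c\int_{\mathcal R}\frac{d\Theta}\Sigma.\tag{5.3}$$
On $\mathcal R$ we have $N_k\ge cL\min(2^{g(k-k_0)},2^{-a(k-k_0)})$. Therefore
$$\Sigma\le C\Big(L^{-1}2^{gk_0}+2^{-ak_1}\sum_{k_0\le k\le k_1}d_k^\varepsilon2^{(a-\sigma)k}+2^{-\sigma k_1}\Big).$$
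Write $b=b(a,g,\sigma)$.

* If $\sigma>a$, then $b=1$. The choice $k_0=0$ gives $\Sigma\le C/L\le C/u$.
* If $\sigma<a$, take $2^{k_0(g+\sigma)}=L^{1-\sigma/a}$. Then all three terms are $O(L^{-1/b})$, so $\Sigma\le C/u$.
* If $\sigma=a$ and $\Lambda_B>1$, the choice $k_0=0$ gives $\Sigma\le C(\log L)^{1+\varepsilon}/L\le C/u$.
* If $\sigma=a$ and $\Lambda_B=1$, choose $\eta$ so close to $1$ that $\varepsilon\le a/(a+g)$, and take $2^{k_0(a+g)}=\log L$. Then $\Sigma\le C(\log u)/u$.

In every case (5.3) is at least $c\int_{u_0}^\infty du/(u\log u)=\infty$. ∎

*Proof of Theorem 5.1.* Let $O_k$ be the image of the open unit ball under $2^{-kD}$. Let $Q\subset\mathbb R^d$ be a closed cube, and let $\mu_Q$ be the image under $X$ of Lebesgue measure on $Q$. By Fubini's theorem,
$$|X(Q)+O_k|=\int_Q\int_{X(t)+O_k}\frac{dx}{\mu_Q(x+O_k)}\,dt\ge c\,2^{-k\sigma}\int_Q\frac{dt}{\mathcal T(X^{t,2^{-k}})}.$$
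The sequence $\mathcal T(X^{t,2^{-k}})$, $k\in\mathbb Z$, is stationary, and its law does not depend on $t$. It is ergodic, being a factor of the i.i.d. sequence of rescaled restrictions of $\Pi$ to the shells $2^j\le\phi(s)<2^{j+1}$. By Lemma 5.2 and the ergodic theorem,
$$\frac1n\sum_{k=n+1}^{2n}2^{k\sigma}|X(Q)+O_k|\longrightarrow\infty\quad\text{in probability.}\tag{5.4}$$

For $i\ge1$ and $n_i<k\le2n_i$, take independent Poisson processes in the ball $U_i\subset\mathbb R^m$, independent of $X$, with intensities $2^{-i}2^{k\sigma}/(n_i|U_i|)$. Let $A_i$ be the union of the sets $x+O_k$ over all these $k$ and their points $x$. The sum of $2^{-k\sigma}$ over these sets has mean $2^{-i}$. So $A_\infty=\limsup_iA_i$ is almost surely $\sigma$-null.

Given $X$, the probability that $A_i$ misses $X(Q)$ is
$$\exp\Big(-\frac{2^{-i}}{n_i|U_i|}\sum_{k=n_i+1}^{2n_i}2^{k\sigma}|(X(Q)+O_k)\cap U_i|\Big).$$
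By (5.4) we can let $n_i$ grow so fast that $\mathbb P(X(Q)\cap A_i=\emptyset)\to0$ for every rational cube $Q$. Then almost surely all the open sets $X^{-1}(\bigcup_{i\ge j}A_i)$ are dense. By Baire's theorem their intersection $X^{-1}(A_\infty)$ is a dense $G_\delta$ set. By Fubini's theorem we can fix a realization of $(A_i)$ for which $A_\infty$ is $\sigma$-null and this holds for almost every path.

In particular $X(T)$ meets $A_\infty$ almost surely. By Choquet's capacitability theorem, the probability that a random compact set meets a Borel set is the supremum of the same probabilities over the compact subsets of that Borel set; see [15, Section 1.1]. This gives $A$. ∎

**Corollary 5.3.** *Assume one of the following:*

*(i) $\sigma\le0$ or $\sigma\ge\Lambda_D$;*

*(ii) $\lambda_D=\Lambda_D$;*

*(iii) the generator is isotropic $\alpha$-stable.*

*Then the compact polar sets of $X$ are exactly those of capacity zero if and only if $\Lambda_B<b_c$.*

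*Proof.* Sufficiency is Theorem 4.1. For necessity we may assume $\sigma>0$. Under (i), every attained pair has $b(h_1,\lambda_E-h_2,\sigma)=1=b_c$. Under (ii) or (iii), the pair $(\lambda_D,\Lambda_D)$ is attained. Now apply Theorem 5.1. ∎

**Example 5.4.** Case (iii) covers the non-Gaussian harmonizable fields of [11]. Case (ii) covers the harmonizable fractional stable field, whether or not its coordinates are independent. For this field $\operatorname{Cap}$ is comparable to the Riesz capacity of order $m-d/H$, and for $mH>d$ we have $b_c=b(H,1-H,mH-d)$. This gives (1.2). For instance, planar harmonizable fractional stable motion with $H>1/2$ obeys Kakutani's criterion if and only if $\alpha>(2H-1)/H^2$.

**Remark 5.5.** Two questions remain open. If $0<\sigma<\Lambda_D$ and $(\lambda_D,\Lambda_D)$ is not attained, there may be a gap between the conditions of Theorems 4.1 and 5.1. Beyond the threshold, Theorem 4.1 (a) still shows that compact polar sets have capacity zero, but we have no exact description of them.
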